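# Optimal Marked-Set Query References for Finite-Pool Rare-Regime Discovery

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-pool rare-regime discovery asks for one verified member of an unknown set of $M$ marked candidates among $N$. The QC-PHAST study compares classical policies with the Boyer–Brassard–Høyer–Tapp (BBHT) schedule, so its regime map depends on the constant of that schedule. We determine the best possible constant. One algorithm, which is not given $M$, finds a verified hit in at most $\kappa\sqrt{N/M}+7/2$ expected queries for every $M\ge1$. No quantum algorithm has a smaller leading constant uniformly over rare marked sets. Here $\kappa$ is $\pi/4$ times the monotone one-delta constant of Fourier analysis, and $1.0013<\kappa<1.0031$. The best earlier constant we know is about $1.01$, and it had no matching lower bound.

We also determine the optimal success probability at every budget $c\sqrt{N/M}$, and prove that the constant $(\pi+2)/8$ is optimal when $M$ is known. At $M/N=0.001$, our guarantees are 33.3 expected queries and, with a different tuning, a p90 budget of 52. The reported BBHT values are 51.81 and 86. Against the published classical counts, the headline ratio rises from about 2.7 to above 4.1.

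## 1 Introduction

A search for a rare dynamical regime can end as soon as one parameter vector passes a criticality test. Tirhekar and Bajaj [1] study this task on finite candidate libraries. At marked fraction $0.001$, their classical portfolio uses 2.71 times as many queries as BBHT. The same number limits how expensive a coherent oracle may be before the advantage disappears.

With a margin this small, the constant in the square-root law decides the comparison. This leads to our question: *what is the smallest verified first-hit cost that any quantum marked-set search can guarantee without knowing how rare the target is?*

**Contributions.**

- We determine the optimal leading constant $\kappa$ for unknown $M$. The lower bound allows arbitrary workspace, intermediate measurements and adaptive stopping.
- We determine the optimal tradeoff between query budget and success probability for unknown $M$.
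- We prove a general lower bound for known $M$ that matches an algorithm of Fang and Heunen [2].

| Claim | Evidence | Scope |
|---|---|---|
| Expected cost at most $\kappa\sqrt{N/M}+7/2$ | Proposition 4 | Every $N$ and nonempty marked set |
| $\kappa$ cannot be reduced | Proposition 5 | All algorithms, uniformly over rare sets, $N\to\infty$ |
| Optimal success curve $\Lambda(c)$ | Proposition 6 | Finite guarantee, asymptotic converse |
| Known-$M$ constant is $(\pi+2)/8$ | Proposition 7 and [2] | All algorithms, $M/N\to0$ |

## 2 Related Work

**Search with unknown density.** BBHT [3] extends Grover search [4] to unknown $M$, with proved leading constant $9/4$. Senge [5] reports $1.1341$ for a geometric restart schedule with a random offset. Mizel [6] introduced decreasing damping and evaluated it numerically.

The closest work is by Fang and Heunen [2]. They derive the constant for weak measurements of strength $\min\{1/2,b/t\}$ and find a minimum of about $1.01$ Grover iterations per $\sqrt{N/M}$. They leave optimality open even among measurement schedules. For known $M$ they attain $(\pi+2)/8$, and prove it optimal among one-checkpoint protocols.

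**Polynomial and signal-processing methods.** Our lower bounds start from the polynomial method [7] and the hybrid argument [8, 9]. Our circuit uses the degree-reduction technique of quantum signal processing [10], whose vector-valued form appears in Laneve [11]. The additional fact we need is that low-degree components can be measured early. Las Vegas complexity in the sense of Belovs and Yolcu [12] charges for queried amplitude in superposition, and is a different cost measure.

**Fourier extremal problems.** Chirre, Dimitrov, Quesada-Herrera and Sousa [13] study the monotone one-delta problem, which they attribute to Vaaler. Carneiro et al. [14] treat its weighted and higher-dimensional versions, including a parity reduction like the one in Proposition 1. Our budget estimate uses the radial concentration problem of Slepian [15]. These problems are known. Our contribution is to show that they govern optimal quantum search.

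## 3 Problem Formulation

Index the candidates by $1,\dots,N$. Let $x_i=1$ if candidate $i$ passes the criticality test, and $x_i=0$ otherwise. Write $M=\sum_i x_i$ and $p=M/N=\sin^2\theta$, with $0\le\theta\le\pi/2$.

**Assumption 1 (Verified marked-set search).** An algorithm accesses $x$ only through $O_x|i,b\rangle=|i,b\oplus x_i\rangle$. Between calls it may perform any quantum operation or measurement independent of $x$. On every input, including $x=0$, it outputs $i$ only if $x_i=1$.

Any search algorithm meets the last condition after one final check.

**Query accounting.** The count $Q_{\rm hit}$ includes every call made before output, including verification. A run that gives up is treated as making idle calls forever. Let $Q_M$ be the expectation of $Q_{\rm hit}$ on a uniformly random marked set of size $M$. For a geometry-agnostic algorithm, meaning one invariant under relabeling, this is its cost on every set of that size.

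**Two standard facts.** Put $\theta_k=\theta+k\pi$ for $k\in\mathbb Z$. For $0<\theta\le\pi/2$,

$$
\sum_k\frac{\sin^2\theta}{\theta_k^2}=1,\qquad
\cot\theta\le W(\theta):=\sum_k\frac{\sin^2\theta}{|\theta_k|^3}\le\frac1\theta. \tag{1}
$$

The identity is the partial-fraction expansion of $\csc^2\theta$. Differentiating that expansion gives the lower bound, and $|\theta_k|\ge\theta$ gives the upper bound.

Next, let $r$ be a polynomial of degree at most $2t-1$ that is nonnegative on $[0,1]$. The Fejér–Riesz theorem gives real numbers $c_j$ with

$$
r(\sin^2\theta)=|P(\theta)|^2,\qquad P(\theta)=\sum_{j=0}^{2t-1}c_je^{i(2j-2t+1)\theta}. \tag{2}
$$

Separating the imaginary and real parts of $P$ gives the Markov–Lukács form $r=p\,a(p)^2+(1-p)\,b(p)^2$, with $\deg a,\deg b\le t-1$.

## 4 Method: Search from a Prescribed Stopping Profile

We first choose the distribution of the stopping time, and then build a circuit that realizes it.

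### 4.1 Profiles

Let $PW_\sigma$ be the space of $L^2(\mathbb R)$ functions with angular frequencies in $[-\sigma,\sigma]$. Equivalently, these are the square-integrable entire functions of exponential type at most $\sigma$.

A *profile* is a real odd $g\in PW_2$ with $\int_0^\infty g(y)^2\,dy/y=1$. Let $Y_g$ have density $g(y)^2/y$ on $(0,\infty)$ and distribution function $F_g$. Define

$$
\kappa=\inf_g\mathbb E\,Y_g,\qquad \Lambda(c)=\sup_gF_g(c). \tag{3}
$$

### 4.2 Search policy

Write $g(y)=\int_0^1\varphi(u)\sin(2uy)\,du$ with real $\varphi\in L^2[0,1]$. Set $\psi(u)=\int_{|u|}^1\varphi$ for $|u|\le1$, and $\psi(u)=0$ otherwise. For $s>0$ and $|a|\le1/2$, define

$$
Z_{s,a}(\theta)=\sum_{j\in\mathbb Z}\psi\!\left(\frac{j+a}{s}\right)e^{2ij\theta},\qquad t(s)=\lfloor s+3/2\rfloor .
$$

Only terms with $|j|\le t(s)-1$ contribute. Hence

$$
\operatorname{Re}Z_{s,a}=A_{s,a}(p),\qquad \sin\theta\,\operatorname{Im}Z_{s,a}=\cos\theta\,B_{s,a}(p)
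$$

for real polynomials $A_{s,a},B_{s,a}$ of degree at most $t(s)-1$. With $d\mu=da\,ds/s$, put

$$
h_t(p)=\int_{t(s)=t}A_{s,a}(p)^2\,d\mu,\qquad f_t(p)=\int_{t(s)=t}B_{s,a}(p)^2\,d\mu. \tag{4}
$$

**Algorithm 1 (Profile search).** The inputs are $N$ and a profile $g$.

1. Choose an integer $T$ with $\Pr[\sqrt N\,Y_g+3/2\ge T]\le0.18/N$.
2. Use (4) for $t<T$. Define $h_T,f_T$ instead by the Markov–Lukács form of the remainder $1-\sum_{t<T}[ph_t+(1-p)f_t]$.
3. Run the circuit that Proposition 2 associates with these polynomials. Call this one *round*.
4. If the round fails, check independent uniformly random candidates until one is marked.

The construction uses the coefficients of the polynomials, and never the value of $p$.

## 5 Query-Model Theory

### 5.1 The extremal constants

**Proposition 1 (Profile inequalities).**

(a) If $t>0$, $G\in PW_{2t}$ and $G(0)=0$, then

$$
t\int_{\mathbb R}|G|^2\,d\theta\ge\kappa\int_{\mathbb R}\frac{|G|^2}{|\theta|}\,d\theta,\qquad
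\int_{|\theta|\le c/t}\frac{|G|^2}{|\theta|}\,d\theta\le\Lambda(c)\int_{\mathbb R}\frac{|G|^2}{|\theta|}\,d\theta. \tag{5}
$$

(b) The infimum $\kappa$ is attained, and $1.0013<\kappa<1.0031$.

(c) The function $\Lambda$ is continuous, and $\Lambda(1.6)>0.903$.

**Proof.** (a) Rescale to $t=1$. All weights in (5) are even, so each integral splits over the real and imaginary parts of the odd and even parts of $G$. For real odd $G$, (5) follows from (3).

For real even $G\ne0$ with $G(0)=0$, the function $G(y)/y$ is a multiple of a profile $g$. The probability density proportional to $G^2/y$ is the density of $Y_g$ reweighted by the increasing function $y^2$. It therefore stochastically dominates $Y_g$, which gives both inequalities.

(b) The number $1/\kappa$ is the supremum of $\int_0^\infty g^2/y$ over real odd $g\in PW_2$ with $\int_0^\infty g^2\le1$. This ball is weakly compact. On it, weak convergence implies pointwise convergence, $|g(y)/y|$ is uniformly bounded, and $\int_R^\infty g^2/y\le1/R$. The functional is thus weakly continuous and attains its supremum.

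Chirre et al. [13, Theorem 1(c) and the reformulation following it] prove that the monotone one-delta constant satisfies

$$
1.2750<\mathcal A_1=\inf_{h\ne0}\frac{2\int_{\mathbb R} y^2|h|^2\,dy}{\int_{\mathbb R}|y|\,|h|^2\,dy}<1.27714 .
$$

Here $h$ is entire of type at most $\pi$, $yh\in L^2$, and $|h(y)|=|h(-y)|$. Part (a), with $G=yh$ and $t=\pi/2$, gives $\mathcal A_1\ge4\kappa/\pi$. A rescaled optimal profile gives equality. Thus $\kappa=\pi\mathcal A_1/4$, and the numerical bounds follow.

(c) The function $g^2/y$ has $L^1(\mathbb R)$ norm 2 and frequencies in $[-4,4]$. Fourier inversion bounds it by $8/\pi$. Every $F_g$, and hence $\Lambda$, is therefore $8/\pi$-Lipschitz.

Take a real $\rho\in C_c^\infty(0,1)$ with $\int_0^1\rho^2r\,dr=1$, and let $\tilde\rho(y)=\int_0^1\rho(r)J_0(yr)\,r\,dr$. This function decays rapidly, and the Hankel–Plancherel identity shows that $g(y)=2y\tilde\rho(2y)$ is a profile. Put $m_k=\int_0^1\rho\,r^{2k+1}dr$. Cauchy–Schwarz against $\rho$ and the power series of $J_0$ give

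$$
\Lambda(c)\ge F_g(c)=4c^2\int_0^1\tilde\rho(2cr)^2r\,dr\ge\left(2c\sum_{k\ge0}\frac{(-1)^kc^{2k}m_k^2}{(k!)^2}\right)^2 .
$$

The right side is continuous in $\rho\in L^2(r\,dr)$, so it still bounds $\Lambda(c)$ for $\rho=\sqrt{6/13}\,(3-2r^2)$. The first four moments are then $\sqrt{6/13}$ times $1,\ 5/12,\ 1/4,\ 7/40$. At $c=1.6$ the series alternates with decreasing terms, and its first four terms sum to more than $(6/13)(0.6436)$. Hence $\Lambda(1.6)>0.903$. ∎

**Interpretation.** An explicit profile also meets the numerical bound in (b). Before normalization, $\varphi(u)=8u-5u^3$ gives

$$
\int_0^\infty g^2\,dy=\frac{187\pi}{84},\qquad
\int_0^\infty\frac{g^2}{y}\,dy=\frac12\iint_{[0,1]^2}\varphi(u)\varphi(v)\ln\left|\frac{u+v}{u-v}\right|du\,dv=\frac{251}{36}.
$$

Its mean is $561\pi/1757<1.0031$.

### 5.2 Attaining the constant

**Proposition 2 (Realizing a stopping distribution).** For $1\le t\le T$, let $h_t,f_t$ be sums of squares of real polynomials of degree at most $t-1$. Suppose $\sum_t[ph_t+(1-p)f_t]\equiv1$. Then there is a circuit, independent of $x$, which after exactly $t$ calls:

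- returns a uniformly random marked candidate with probability $ph_t(p)$;
- reports failure with probability $(1-p)f_t(p)$.

**Proof.** Define

$$
|m\rangle=N^{-1/2}\sum_{x_i=1}|i\rangle,\qquad |u\rangle=N^{-1/2}\sum_{x_i=0}|i\rangle,\qquad |e\rangle=|m\rangle+|u\rangle .
$$

For a reflection $S$ of an ancilla space, let $\widehat S$ apply $S$ when the candidate is marked. This costs one call: prepare the answer qubit as $|-\rangle$ on the $-1$ eigenspace of $S$ and as $|+\rangle$ on its complement, query, and undo the preparation. For a reflection $R$, let $\widetilde R$ apply $R$ when the candidate register is in the uniform state $|e\rangle$. This costs no calls. We count the identity as a reflection.

*Claim.* Let $\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_T$ be a finite-dimensional real inner-product space. Let $\alpha,\beta$ be $\mathcal H$-valued polynomials whose $\mathcal H_t$ components have degree at most $t-1$, and suppose

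$$
p\|\alpha\|^2+(1-p)\|\beta\|^2\equiv1. \tag{6}
$$

Then there are a unit vector $v$ and reflections $S_t,R_t$ fixing $\mathcal H_1\oplus\dots\oplus\mathcal H_{t-1}$ pointwise such that, for every $x$,

$$
\alpha(p)|m\rangle+\beta(p)|u\rangle=\widehat S_T\widetilde R_T\cdots\widehat S_2\widetilde R_2\widehat S_1\,v|e\rangle .
$$

We use induction on $T$. If $T=1$, then $\alpha,\beta$ are constant unit vectors. Take $v=\beta$, and let $S_1$ exchange them.

For $T\ge2$, let $\alpha_*,\beta_*\in\mathcal H_T$ be the coefficients of $p^{T-1}$. The coefficient of $p^{2T-1}$ in (6) gives $\|\alpha_*\|=\|\beta_*\|$. Let $S_T$ be the reflection along $\alpha_*-\beta_*$, which exchanges these two vectors. Put

$$
\delta=S_T\alpha-\beta,\qquad \gamma=\beta+p\delta .
$$

Then $\deg\delta\le T-2$ and $\deg\gamma\le T-1$. Applying $\widehat S_T$ turns the state into

$$
\gamma|e\rangle+\delta\,(|m\rangle-p|e\rangle),
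$$

where $|m\rangle-p|e\rangle$ is orthogonal to $|e\rangle$. Equation (6) becomes $\|\gamma\|^2+p(1-p)\|\delta\|^2\equiv1$.

Let $\gamma_*$ be the coefficient of $p^{T-1}$ in $\gamma$, and $\delta_*$ that of $p^{T-2}$ in $\delta$. The last identity gives $\|\gamma_*\|=\|\delta_*\|$. Moreover, $\gamma_*-\delta_*=\beta_*\in\mathcal H_T$. So the reflection $R_T$ along $\beta_*$ sends $\gamma_*$ to $\delta_*$ and fixes all earlier blocks.

Applying $\widetilde R_T$ gives $\alpha'|m\rangle+\beta'|u\rangle$, where $\beta'=R_T\gamma-p\delta$ and $\alpha'=\beta'+\delta$. These polynomials have degree at most $T-2$ and satisfy (6). They agree with $\alpha,\beta$ on the earlier blocks. Merge the last two blocks and apply the induction hypothesis. Both applied gates are involutions, so the claim follows.

Now choose $\mathcal H_t=\mathcal H_t^+\oplus\mathcal H_t^-$. List the polynomials whose squares sum to $h_t$ as the $\mathcal H_t^+$ coordinates of $\alpha$. List those for $f_t$ as the $\mathcal H_t^-$ coordinates of $\beta$. Set all other coordinates to zero.

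The projectors onto $\mathcal H_t^\pm$ commute with every gate after $\widehat S_t$. We may therefore measure them immediately after that gate, with the same outcomes as at the end of the circuit. Outcome $\mathcal H_t^+$ has probability $ph_t$ and leaves the candidate register proportional to $|m\rangle$. Outcome $\mathcal H_t^-$ has probability $(1-p)f_t$. ∎

**Proposition 3 (Cost of a round).** Algorithm 1 is well defined. On every nonempty marked set, its round fails with probability at most $2p$. The number $L$ of calls in the round satisfies

$$
\Pr[L\le c/\sqrt p+3/2]\ge F_g(c)\qquad(c>0).
$$

**Proof.** Integration by parts gives $\int\psi(u/s)e^{2iuy}du=g(sy)/y$. Expanding the 1-periodic function $a\mapsto e^{2ia\theta}Z_{s,a}(\theta)$ in a Fourier series therefore gives

$$
Z_{s,a}(\theta)=\sum_k\frac{g(s\theta_k)}{\theta_k}\,e^{-2ia\theta_k}\quad\text{in }L^2([-\tfrac12,\tfrac12],da). \tag{7}
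$$

The summands are orthogonal in $a$, and $\int_0^\infty g(s\theta_k)^2ds/s=1$. By (1), $d\nu=p|Z_{s,a}|^2d\mu$ is a probability measure, and

$$
\nu\{s\le\sigma\}=\sum_k\frac{p}{\theta_k^2}F_g(\sigma|\theta_k|)\ge F_g(\sigma\sqrt p). \tag{8}
$$

Since $p|Z|^2=pA^2+(1-p)B^2$, we have $\nu\{t(s)=t\}=ph_t+(1-p)f_t$.

In particular, the integrals (4) are finite for $0<p<1$. By interpolation, the coefficients of $A$ and $B$ are square-integrable on $\{t(s)=t\}$. Factoring their Gram matrices writes $h_t,f_t$ as finite sums of squares of the required degree. The remainder in Step 2 equals $\nu\{t(s)\ge T\}$, so it is nonnegative.

Proposition 2 now applies, and $L$ has the law of $\min\{t(s),T\}$ under $\nu$. Equation (8) gives the stated bound on $L$.

Failure before call $T$ has probability at most $p\|\operatorname{Im}Z\|_{L^2(\mu)}^2$. In (7), the imaginary part of the $k=0$ term has squared norm

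$$
\theta^{-2}\int_{-1/2}^{1/2}\sin^2(2a\theta)\,da\le\tfrac13 .
$$

The sum of the other terms has squared norm $\sum_{k\ne0}\theta_k^{-2}$. This is even and convex in $\theta$, so it is at most its value $1-4/\pi^2$ at $\pi/2$. Thus

$$
\|\operatorname{Im}Z\|_{L^2(\mu)}^2\le\left(3^{-1/2}+\sqrt{1-4/\pi^2}\right)^2<1.82 .
$$

By (8), Step 1 and $p\ge1/N$, the round reaches call $T$ with probability at most $0.18/N\le0.18p$. The total failure probability is at most $2p$. ∎

**Proposition 4 (Upper bound for unknown $M$).** With an optimal profile, Algorithm 1 returns a uniformly random marked candidate. On every nonempty marked set,

$$
\mathbb E\,Q_{\rm hit}\le\kappa\sqrt{N/M}+\tfrac72 .
$$

If a failed round is instead followed by one random check and, if needed, a restart, then

$$
\mathbb E\,Q_{\rm hit}\le U(p):=\frac{\kappa/\sqrt p+3/2+2p}{1-2p(1-p)}. \tag{9}
$$

**Proof.** Proposition 3 gives $\mathbb EL\le\kappa/\sqrt p+3/2$. Step 4 is reached with probability at most $2p$, and then costs $1/p$ in expectation. In the restart version, the numerator of (9) bounds the expected cost of a cycle. Each independent cycle fails with probability at most $2p(1-p)$. ∎

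### 5.3 Matching lower bounds

Let $H_N=\sum_{j=1}^N1/j$, $b_j=4^{-j}\binom{2j}{j}$ and $\omega_M=\pi b_Mb_{N-M}$.

**Proposition 5 (Optimality for unknown $M$).** For every $N$, every algorithm under Assumption 1 satisfies

$$
\sum_{M=1}^N\omega_MQ_M\ge\kappa H_N. \tag{10}
$$

Consequently, fix $\varepsilon>0$ and $C,D\ge0$. If, for infinitely many $N$, some algorithm has $Q_M\le C\sqrt{N/M}+D$ for all $1\le M\le\varepsilon N$, then $C\ge\kappa$.

**Proof.** Purify the algorithm's measurements and randomness. Each amplitude for outputting $i$ after exactly $t$ calls is a multilinear polynomial in $x$ of degree at most $t$ [7]. It vanishes whenever $x_i=0$, so it equals $x_iq(x)$ with $\deg q\le t-1$. On Boolean inputs its squared modulus is $x_i|q(x)|^2$, of degree at most $2t-1$. No output is possible at $t=0$.

In this proof, treat $p=\sin^2\theta$ as a continuous parameter, and mark each candidate independently with probability $p$. The probability $E_t(p)$ of output after exactly $t$ calls is then a polynomial of degree at most $2t-1$. It is nonnegative on $[0,1]$ and vanishes at zero.

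Write $E_t(\sin^2\theta)=|P_t(\theta)|^2$ as in (2), and set

$$
G_t(\theta)=P_t(\theta)\,\frac{\sin\theta}{\theta}.
$$

Then $G_t\in PW_{2t}$ and $G_t(0)=0$. Apply the first inequality of (5). Since $|P_t|^2$ is even and $\pi$-periodic, (1) folds both integrals onto $[0,\pi/2]$:

$$
t\int_0^{\pi/2}E_t\,d\theta\ge\kappa\int_0^{\pi/2}E_tW\,d\theta\ge\kappa\int_0^{\pi/2}E_t\cot\theta\,d\theta. \tag{11}
$$

We may assume that $Q_1,\dots,Q_N$ are finite. Then

$$
\sum_tE_t=1-(1-p)^N,\qquad \sum_ttE_t=\sum_{M=1}^N\binom NMp^M(1-p)^{N-M}Q_M .
$$

Sum (11) over $t$ and multiply by 2. This gives (10), because

$$
2\int_0^{\pi/2}\binom NMp^M(1-p)^{N-M}d\theta=\omega_M,\qquad
2\cot\theta\,d\theta=\frac{dp}{p},\qquad
\int_0^1\frac{1-(1-p)^N}{p}\,dp=H_N .
$$

For the consequence, first suppose that the cost bound holds for all $1\le M\le N$. The beta integral above shows that $\sum_{M=0}^N\omega_M=\pi$. The bound $b_j\le(\pi j)^{-1/2}$ gives $\omega_M\le[M(N-M)]^{-1/2}$ for $0<M<N$. Using $\sqrt{N/M}\le1+\sqrt{(N-M)/M}$ in (10), we obtain

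$$
\kappa H_N\le CH_N+\pi(C+D). \tag{12}
$$

If the cost bound holds only for $M\le\varepsilon N$, insert one random classical check after every $\ell$ calls. This multiplies the cost by at most $1+1/\ell$. For $M>\varepsilon N$, the new expected cost is at most $(\ell+1)/\varepsilon$. So (12) applies with leading constant $(1+1/\ell)C$ and an additive constant independent of $N$. Let $N\to\infty$, and then $\ell\to\infty$. ∎

**Proposition 6 (Optimal finite-budget success).** Fix $c>0$.

(a) For every $q<\Lambda(c)$, some profile makes Algorithm 1 satisfy
$$\Pr[Q_{\rm hit}\le c/\sqrt p+3/2]\ge q-2p$$
for every $N$ and every nonempty marked set.

(b) Fix $\varepsilon>0$. Suppose that, for infinitely many $N$, some algorithm has $\Pr[Q_{\rm hit}\le c\sqrt{N/M}]\ge q$ on all marked sets with $1\le M\le\varepsilon N$. Then $q\le\Lambda(c)$.

**Proof.** Part (a) follows from Proposition 3, using a profile with $F_g(c)\ge q$.

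For (b), fix $c'>c$ and mark candidates independently, as in the previous proof. Apply the second inequality of (5) to $G_t$ at $c'$. Keep only $|\theta|\le\pi/2$ on the left, fold the right side, and sum over $t$. Since $\sum_tE_t\le\min\{1,N\theta^2\}$ and $W\le1/\theta$,

$$
\int_0^{\pi/2}\Pr\nolimits_\theta[Q_{\rm hit}\le c'/\theta]\,\frac{\sin^2\theta}{\theta^3}\,d\theta\le\Lambda(c')\left(\tfrac12\ln N+1\right).
$$

Fix $\eta\in(0,1)$. For a sufficiently large $K$ independent of $N$, the following hold whenever $K/\sqrt N\le\theta\le1/K$:

- $\sin^2\theta/\theta^2\ge1-\eta$;
- by Chebyshev's inequality, with probability at least $1-\eta$, both $1\le M\le\varepsilon N$ and $c\sqrt{N/M}\le c'/\theta$.

The left side is therefore at least $(1-\eta)^2q\,(\tfrac12\ln N-2\ln K)$. Let $N\to\infty$, then $\eta\to0$, and then $c'\downarrow c$, using the continuity of $\Lambda$. ∎

**Proposition 7 (Optimality for known $M$).** Let $V(z)=z^2$ on $[0,1/\sqrt2]$ and $V(z)=\arcsin z+1/2-\pi/4$ on $[1/\sqrt2,1]$. Every algorithm under Assumption 1, even one designed for a given $M$, satisfies

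$$
Q_M\ge\frac{V(1-\sqrt p)}{2\sqrt p}.
$$

As $p\to0$, the right side is $\big((\pi+2)/8-o(1)\big)/\sqrt p$.

**Proof.** Purify the algorithm. Let $\xi_t^x$ be its unnormalized state just before call $t+1$, on the branch with no output so far. Write $O_x=I-2\Pi_x$, where $\Pi_x=\sum_ix_i|i,-\rangle\langle i,-|$. Averaging over marked sets of size $M$, put

$$
u_t=\mathbb E\operatorname{Re}\langle\xi_t^0,\xi_t^x\rangle,\qquad
v_t=\left(\mathbb E\|\Pi_x\xi_t^x\|^2\right)^{1/2},\qquad
r_t=\mathbb E\|\xi_t^x\|^2=\Pr[Q_{\rm hit}>t].
$$

The empty input never produces an output. Hence $\|\xi_t^0\|=1$, and removing output branches does not change the overlap with this state. Also $\mathbb E\|\Pi_x\xi_t^0\|^2=p$. Cauchy–Schwarz gives

$$
|u_t-u_{t+1}|\le2\sqrt p\,v_t,\qquad u_t\le\sqrt{r_t-v_t^2}+\sqrt p .
$$

Thus $z_t=\max\{u_t-\sqrt p,0\}$ satisfies $z_0=1-\sqrt p$, $z_t<1$ and $z_t^2+v_t^2\le r_t\le1$.

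The function $V$ is increasing and convex. We claim that $vV'(z)\le z^2+v^2$ whenever $v\ge0$, $0\le z<1$ and $z^2+v^2\le1$. For $z\le1/\sqrt2$, this is $2zv\le z^2+v^2$. For larger $z$, the function $z^2/v+v$ decreases on $0<v\le\sqrt{1-z^2}$ and equals $V'(z)$ at the right endpoint.

It follows that

$$
V(z_t)-V(z_{t+1})\le V'(z_t)(z_t-z_{t+1})\le2\sqrt p\,r_t .
$$

If $Q_M=\sum_{t\ge0}r_t$ is finite, then $z_t\to0$, and summing proves the bound. ∎

**Interpretation.** Fang and Heunen [2] alternate weak measurements with Grover iterations, and for known $p$ they use $((\pi+2)/8+o(1))/\sqrt p$ expected iterations. As Mizel [6] observed, a weak measurement and the next phase flip can share one oracle call. For strength $\lambda$, apply to a flag qubit, on marked candidates, the reflection sending $|0\rangle$ to $-\sqrt{1-\lambda}\,|0\rangle+\sqrt\lambda\,|1\rangle$. Their algorithm therefore attains the constant of Proposition 7 in our accounting.

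## 6 Results

**Main finding.** The optimal leading constant is $\kappa$ when $M$ is unknown and $(\pi+2)/8$ when it is known. Not knowing the density costs exactly the factor $8\kappa/(\pi+2)\approx1.56$.

The comparisons below substitute nominal densities into the proved bounds. All empirical values are quoted from [1].

### Question 1: How far does the quantum reference fall?

| $M/N$ | BBHT mean reported in [1] | Guarantee (9), rounded up |
|---|---:|---:|
| 0.001 | 51.81 | 33.3 |
| 0.003 | 29.84 | 20.0 |
| 0.01 | 16.13 | 11.8 |
| 0.03 | 8.89 | 7.9 |
| 0.1 | 4.31 | 6.0 |

The guarantee is lower at the four rarer densities. At $0.1$, its additive terms make it weaker than the reported BBHT mean.

For the p90 budget at $p=0.001$, apply Proposition 6(a) with $c=1.6$ and $q=0.903$. A verified hit arrives within 52 calls with probability at least $0.901$. The reported BBHT budget is 86.

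### Question 2: How much oracle-cost headroom is available?

At $p=0.001$, the seven per-system classical means behind the headline ratio in [1] average 138.98. Dividing by the reported BBHT mean gives 2.68, close to the reported mean ratio of 2.71. Dividing by guarantee (9) gives more than **4.17**.

There is also a ceiling. At this density, Proposition 7 requires more than 16.3 expected calls. No geometry-agnostic quantum search can raise this ratio to 8.6, even if it is given $M$.

### Question 3: What if no threshold is supplied?

Suppose the scores are distinct and can be compared coherently with an incumbent score. Following Dürr and Høyer [16], start at a random candidate and repeatedly search for a better one, using Algorithm 1.

The outputs are uniform, so rank $m+1$ is visited with probability $1/(m+1)$. Charge one score reading per incumbent. The expected cost until the incumbent is among the best $K$ is at most

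$$
1+\sum_{m=K}^{N-1}\frac{\kappa\sqrt{N/m}+9/2}{m+1}\le2\kappa\sqrt{N/K}+\tfrac92\ln(N/K)+1 .
$$

At $K/N=0.001$ this is below 96, which is less than the 256-score pilot used in [1]. For $K=1$, the leading coefficient of $\sqrt N$ is $\kappa\sum_{m\ge1}1/((m+1)\sqrt m)<1.866$, compared with $2.1094$ in [5]. These bounds count the queries needed to reach the rank, and do not include certifying it.

## 7 Limitations

**Size of the gain.** The improvement over the leading constant of [2] is below one percent. We do not show an advantage over that loop at the benchmark densities. The main advance over [2] is the exact optimum over all algorithms.

**Uniformity.** Propositions 5 and 6(b) concern guarantees over a growing range of densities, and (12) converges logarithmically. An algorithm tuned to a narrow range can beat $\kappa$ there, subject to Proposition 7.

**Other resources.** Markov's inequality allows $T=O(N^{3/2})$, so a round needs $O(\log N)$ ancilla qubits. We do not give polylogarithmic-size circuits for its reflections. The predicate is assumed exact, and the concerns in [1] about noise, state preparation and equation-aware classical solvers still apply.

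## 8 Conclusion

Verified quantum search with unknown density has optimal leading constant $\kappa=\pi\mathcal A_1/4$ and optimal budget curve $\Lambda$. The same class of band-limited functions yields both the algorithms and the lower bounds. Finite-pool benchmarks can therefore use a quantum reference whose leading constant no other algorithm can uniformly improve.
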